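\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\vd}{\vec{d}}
\newcommand{\vf}{\vec{f}}
\newcommand{\vmu}{\vec{\mu}}
\newcommand{\vnu}{\vec{\nu}}
\newcommand{\vlambda}{\vec{\lambda}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tgamma}{\widetilde{\gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Coeff}{Coeff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
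\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Open BPS Integrality via Expansions at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yu's theorem that the open BPS invariants of a toric Calabi-Yau 3-fold with framed Aganagic-Vafa outer branes are integers and vanish in high genus. The partition function is built from a product of disk amplitudes by operators of a single type. Each operator changes the poles of the free energy, at all roots of unity at once, according to one Hamilton-Jacobi equation. This replaces the graph expansions of the earlier proof. The only inputs are the topological vertex formula and textbook facts on Schur functions.
\end{abstract}

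\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:Intro}

\subsection{Open BPS invariants of toric Calabi-Yau 3-folds}
Let $X$ be a smooth toric Calabi-Yau 3-fold. Gopakumar and Vafa \cite{GV98} predicted that a universal multiple cover formula expresses the Gromov-Witten invariants of $X$ in terms of integers, finitely many in each curve class. This was established by Peng \cite{Peng07} and Konishi \cite{Konishi06a,Konishi06b}. The present paper concerns the counterpart for curves with boundary.

Let $L = L_1 \sqcup \cdots \sqcup L_s \subset X$ be a union of Aganagic-Vafa outer branes with framings $\vf \in \bZ^s$. The \emph{open Gromov-Witten invariants} $N^{X,L,\vf}_{g,\beta,\vmu} \in \bQ$ depend on a genus $g$, a class $\beta \in H_2(X,L;\bZ)$, and partitions $\vmu = (\mu^1, \dots, \mu^s)$ that list the winding numbers of the boundary circles. Following Labastida, Mari\~no, Ooguri, and Vafa (LMOV) \cite{OV00,LMV00,MV02}, one defines the \emph{open BPS invariants} $n^{X,L,\vf}_{g,\beta,\vmu} \in \bQ$ by
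\begin{equation}\label{eqn:LMOV}
\begin{aligned}
    \sum_{g \ge 0} & N^{X,L,\vf}_{g,\beta,\vmu}\, g_s^{2g-2+\ell(\vmu)} \\
    & = \frac{1}{z_{\vmu}} \sum_{k \mid \beta,\vmu}\ \sum_{g \ge 0} (-1)^{\ell(\vmu)+g} k^{\ell(\vmu)-1} n^{X,L,\vf}_{g,\beta/k,\vmu/k} \left(2\sin\frac{kg_s}{2}\right)^{2g-2} \prod_{i,j} 2\sin\frac{\mu^i_j g_s}{2}.
\end{aligned}
\end{equation}
Here $\ell(\vmu)$ is the total number of parts $\mu^i_j$, the integer $k \ge 1$ must divide $\beta$ and every part, and $z_{\vmu} = \prod_i |\Aut(\mu^i)| \prod_{i,j} \mu^i_j$. Our purpose is to give a simple proof of the following theorem of Yu \cite[Theorem 1.1]{Yu23}.

\begin{theorem}[See Theorem \ref{thm:Main}]\label{thm:Intro}
For every effective class $(\beta,\vmu)$, the numbers $n^{X,L,\vf}_{g,\beta,\vmu}$, $g \ge 0$, are integers, and only finitely many of them are non-zero.
\end{theorem}

No restriction is placed on $X$, the number of branes, the framings, or the winding profile. Special cases, such as the resolved conifold and strip geometries, were studied earlier in \cite{LZ19,PS19,BBvG20}.

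The proof in \cite{Yu23} follows the plan of Peng and Konishi. The topological vertex gives a partition function $Z$ whose coefficients are rational in $q^{1/2}$, where $q = \re^{\sqrt{-1}g_s}$, and the BPS invariants are read off from its plethystic logarithm $\Log Z$. One then proves an arithmetic statement about the coefficients of $\Log Z$ and a statement about their poles. The poles are the difficult part. In \cite{Yu23} they are handled by passing to an auxiliary closed geometry and invoking Konishi's expansion of the free energy over labeled graphs, together with her analysis of the graph amplitudes \cite[Propositions 6.11, 6.13, 6.14]{Konishi06b}. We keep the division into two statements and prove both directly.

\subsection{Poles at roots of unity}
The cancellation of poles in $\Log Z$ can be restated in terms of the ordinary logarithm. In suitable variables, it says that there is \emph{one} series $\Phi$, independent of $q$, such that for every $m$ and every primitive $m$-th root of unity $\zeta$,
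$$
    \log Z = \frac{\psi_m \Phi}{m h^2} + O(1) \qquad \text{as } q = \zeta \re^{h/m} \to \zeta,
$$
where $\psi_m$ is the Adams operation. This is the shape of a wave function in the WKB approximation. Such a shape is preserved by a Schr\"odinger evolution, and the phase then evolves by a Hamilton-Jacobi equation.

We observe that vertices, framings, and gluing along edges are all produced by evolutions of a single type (Proposition \ref{prop:Factor}). A direct expansion of the Hamiltonian shows that its Hamilton-Jacobi equation at $\zeta$ is $\psi_m$ applied to its Hamilton-Jacobi equation at $1$ (Lemma \ref{lem:Frobenius}). Hence the property above survives each step (Proposition \ref{prop:Flow}). We never need to expand $\log Z$ into connected contributions or to solve the equation explicitly.

\subsection{Related work}
Several ingredients are borrowed. The operators $E_{a,b}$ of Section \ref{sect:Operators} are, up to normalization, those of Okounkov-Pandharipande \cite{OP06}, whose formalism also underlies Konishi's work. Their behavior under framing is one of the shift symmetries of Nakatsu-Takasaki \cite{NT09}. Gupta and Longhi \cite{GL26} showed that the topological vertex is generated by three disks and three (anti-)annuli. Our formula \eqref{eqn:VertexFactor} is a variant of theirs, with the same short proof.

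Admissible series were introduced by Kontsevich-Soibelman \cite{KS11}, and their expansions at roots of unity were studied by Garoufalidis-Scholze-Wheeler-Zagier \cite{GSWZ24}. Lemma \ref{lem:Criterion} is a double-pole version of that point of view. The closest precedent for Proposition \ref{prop:Flow} is due to Mellit \cite{Mellit18}. He proved that a two-parameter notion of admissibility is preserved by gluing, using a sum over graphs, and by the Macdonald operator $\nabla$, using a five-term relation. For links in $S^3$, Liu-Peng-Zhu \cite{LPZ26} recently derived the framed LMOV conjecture from second-order congruences at roots of unity, obtained in Hecke algebras. Lemma \ref{lem:Frobenius} plays a similar role here. Our proof does not rely on any of these results. To our knowledge, the combination of Lemma \ref{lem:Frobenius} with the Hamilton-Jacobi equation is new.

\section{The topological vertex and annulus operators}\label{sect:Vertex}
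In this section, we recall the topological vertex formula and rewrite it using one family of operators.

\subsection{Preliminaries}

\subsubsection{Symmetric functions}
For $k \in \bZ$ and a partition $\lambda$, we set
$$
    [k] := q^{k/2} - q^{-k/2}, \qquad t := [1]^2, \qquad \kappa_\lambda := \sum_j \lambda_j(\lambda_j - 2j + 1), \qquad \theta_\lambda := (-1)^{|\lambda|} q^{\kappa_\lambda/2}.
$$
The conjugate partition $\lambda^t$ has $\theta_{\lambda^t} = \theta_\lambda^{-1}$. We write $p_k$, $s_\lambda$, $s_{\lambda/\eta}$ for the power sums, Schur functions, and skew Schur functions \cite[Chapter I]{Macdonald95}. Under the Hall pairing, the $s_\lambda$ are orthonormal and $p_k$ is adjoint to $k\,\partial/\partial p_k$. With $\Pi(x,y) := \exp \sum_{n \ge 1} p_n(x)p_n(y)/n$, the Cauchy identities read
\begin{equation}\label{eqn:Cauchy}
    \sum_\lambda s_{\lambda/\eta}(y) s_\lambda(x) = \Pi(x,y)\, s_\eta(x), \qquad
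    \sum_\lambda (-1)^{|\lambda|} s_{\lambda^t/\eta}(y) s_\lambda(x) = \frac{(-1)^{|\eta|} s_{\eta^t}(x)}{\Pi(x,y)}.
\end{equation}
Let $q^{\lambda+\rho} := (q^{\lambda_i - i + 1/2})_{i \ge 1}$, and write $q^\rho$ when $\lambda = \emptyset$. Summing geometric series in $q^{-1}$ gives
\begin{equation}\label{eqn:Content}
    p_n(q^{\lambda+\rho}) = \frac{1}{[n]} + [n] \sum_{(i,j) \in \lambda} q^{n(j-i)}.
\end{equation}

\subsubsection{Rings of series}
We will use finitely many alphabets $x$ and finitely many variables $Q_e$. For each alphabet, we take as coordinates the rescaled power sums
$$
    u_k(x) := [k]\, p_k(x), \qquad k \ge 1.
$$
Set $\deg u_k(x) = k$ and $\deg Q_e = 3$, so that there are finitely many monomials of each degree. For a ring $A$, let $\cR_A$ be the ring of formal power series in the $u_k(x)$ and $Q_e$ with coefficients in $A$, and let $\cR_A^+$ consist of the series without constant term. Coefficients lie in $\bQ(q^{1/2})$ unless stated otherwise, and we single out the subring
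$$
    \bK := \bQ\big[q^{\pm 1},\ (q^k-1)^{-1} : k \ge 1\big].
$$

The \emph{Adams operation} $\psi_m$ is the ring homomorphism with $q^{1/2} \mapsto q^{m/2}$, $u_k(x) \mapsto u_{mk}(x)$, and $Q_e \mapsto Q_e^m$. Let $\Psi := \sum_{k \ge 1} \psi_k/k$. For any $\bQ$-algebra $A$ stable under the $\psi_k$, the map $\Psi - \mathrm{id}$ raises degrees on $\cR_A^+$, so $\Psi$ is a bijection of $\cR_A^+$. The \emph{plethystic logarithm} of $Y \in 1 + \cR_A^+$ is
$$
    \Log Y := \Psi^{-1}(\log Y).
$$

\subsection{The vertex formula}
We work in the setting of \cite{FL13,Yu23}. The fan of $X$ is finite, its maximal cones are 3-dimensional, and the branes $L_i$ meet distinct non-compact torus-invariant lines, in which they bound disks $B_i$. A pair $(\beta,\vmu)$ is an \emph{effective class} if $\ell(\vmu) \ge 1$ and $\beta - \sum_i |\mu^i|[B_i]$ is an effective class in $H_2(X;\bZ)$. Invariants of other classes are zero in \eqref{eqn:LMOV}.

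Let $\Gamma$ be the toric graph, with a trivalent vertex for each fixed point and an edge for each invariant line. The edge meeting $L_i$ is cut off at a univalent vertex, is counted as compact, and is denoted by $e_i$. We orient $e_i$ toward its univalent vertex and orient the other compact edges arbitrarily. A compact edge $e$ then has an initial half-edge, also written $e$, and a terminal half-edge $-e$. It carries a variable $Q_e$ and an integer $n^e$, where $n^{e_i} = f_i$ and the other $n^e$ are determined by the normal bundles $\cO(n^e-1) \oplus \cO(-n^e-1)$ under the conventions of \cite{LLLZ09}. The values of the $n^e$ will play no role.

A vector $\vd$ of non-negative integers indexed by the compact edges determines a monomial $Q^{\vd}$ and a class $\pi(\vd)$ in the lattice $H_2(X,L;\bZ)$, where $e_i$ represents $[B_i]$. The map $\pi$ is additive. Its fibers are finite, since the curves and disks involved have positive area.

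We attach an alphabet $x^c$ to each half-edge $c$ at a vertex of $\Gamma$. The alphabets $x^{-e_1}, \dots, x^{-e_s}$ are called \emph{outer}, and those at trivalent vertices are called \emph{inner}. Put
$$
    p_{\vmu} := \prod_{i,j} p_{\mu^i_j}(x^{-e_i}), \qquad [\vmu] := \prod_{i,j} [\mu^i_j], \qquad u_{\vmu} := [\vmu]\, p_{\vmu}.
$$
Number the half-edges at each trivalent vertex $v$ counterclockwise as $v_1, v_2, v_3$. Define
\begin{align}
    \cW_{\lambda^1,\lambda^2,\lambda^3} &:= q^{\kappa_{\lambda^3}/2} s_{\lambda^2}(q^\rho) \sum_\eta s_{\lambda^1/\eta}(q^{(\lambda^2)^t+\rho})\, s_{(\lambda^3)^t/\eta}(q^{\lambda^2+\rho}), \label{eqn:W}\\
    Z &:= \sum_{\vlambda}\ \prod_{e \text{ compact}} (-Q_e)^{|\lambda^e|} \theta_{\lambda^e}^{\,n^e}\ \prod_{v \text{ trivalent}} \cW_{\lambda^{v_1},\lambda^{v_2},\lambda^{v_3}}\ \prod_{i=1}^s s_{\lambda^{-e_i}}(x^{-e_i}). \label{eqn:Z}
\end{align}
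The last sum runs over assignments of partitions to half-edges with $\lambda^{-e} = (\lambda^e)^t$ on compact edges and with the empty partition on non-compact edges.

\begin{theorem}[\cite{AKMV05,LLLZ09,MOOP11}]\label{thm:Vertex}
For every effective class $(\beta,\vmu)$, under $q^{1/2} = \re^{\sqrt{-1}g_s/2}$ we have
$$
    \sum_{g \ge 0} N^{X,L,\vf}_{g,\beta,\vmu}\, g_s^{2g-2+\ell(\vmu)} = (-\sqrt{-1})^{\ell(\vmu)} \sum_{\pi(\vd) = \beta} \Coeff_{Q^{\vd}p_{\vmu}} \log Z.
$$
\end{theorem}

This formula is our only geometric input, and it is also the starting point of \cite{Yu23}, whose signs we follow.\footnote{See \cite[Section 2.4 and Theorem 2.4]{Yu23}. There the definition of the open invariants contains a factor $(-1)^{|\vmu|-\ell(\vmu)}$ and the vertex formula contains a factor $\sqrt{-1}^{\ell(\vmu)}(-1)^{|\vmu|}$, where $|\vmu| = \sum_i |\mu^i|$. The latter rescales the power sums, so it passes through the logarithm, and the product of the two is $(-\sqrt{-1})^{\ell(\vmu)}$. The series $Z$ includes the terms with $\ell(\vmu) = 0$, because a disconnected curve may have closed components.}

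\subsection{Annulus operators}\label{sect:Operators}
Fix an alphabet. For integers $a$ and $b \neq 0$, define
$$
    V_b(z) := \exp\Big(\sum_{k \ge 1} \frac{[bk]}{k} p_k z^k\Big) \exp\Big(\sum_{k \ge 1} [bk] \frac{\partial}{\partial p_k} z^{-k}\Big), \qquad
    E_{a,b} := \frac{(-1)^{a+b}}{[b]} \Coeff_{z^a} V_b(z).
$$
For $a \ge 1$, set $E_{a,0} := (-1)^a p_a$ and $E_{-a,0} := (-1)^a a\, \partial/\partial p_a$. The operator $E_{a,b}$ is homogeneous of degree $a$. Since the adjoint of $V_b(z)$ is $V_b(z^{-1})$, the adjoint of $E_{a,b}$ is $E_{-a,b}$. We need the following standard identities, which are proved in Appendix \ref{appdx:Operators}.

\begin{lemma}\label{lem:Operators}
Let $\Theta$ be the operator $s_\lambda \mapsto \theta_\lambda s_\lambda$. For $n \ge 1$ and $r \in \bZ$,
$$
    E_{0,n}s_\lambda = (-1)^n p_n(q^{\lambda+\rho})s_\lambda, \quad
    E_{0,-n}s_\lambda = -(-1)^n p_n(q^{\lambda^t+\rho})s_\lambda, \quad
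    \Theta^r E_{n,0} \Theta^{-r} = E_{n,rn}.
$$
\end{lemma}

\begin{definition}\label{def:Annulus}
Let $x, y$ be distinct alphabets, let $\bv = (a,b)$ and $\bw = (a',b')$ be primitive vectors in $\bZ^2$, and let $M$ be $1$ or one of the $Q_e$. Assume that $\delta := \deg M + a + a' > 0$. The associated \emph{annulus operator} is
$$
    \cA^{x,y}_{\bv,\bw}(M) := \exp H, \qquad H := -\sum_{n \ge 1} \frac{M^n}{n} E^x_{n\bv} E^y_{n\bw},
$$
where superscripts indicate the alphabet acted on. We omit $M$ from the notation when $M = 1$.
\end{definition}

The $n$-th term of $H$ has degree $n\delta > 0$, so $H$ and $\exp H$ act on formal series. They also preserve $\cR_{\bK}$. Indeed, in the coordinates $u_k$ we have
\begin{equation}\label{eqn:Vu}
    V_b(z) = \exp\Big(\sum_{k \ge 1} \frac{[bk]}{k[k]} u_k z^k\Big) \exp\Big(\sum_{k \ge 1} [bk][k] \frac{\partial}{\partial u_k} z^{-k}\Big).
\end{equation}
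As $q^{k/2}[k]$ is a unit of $\bK$ for $k \neq 0$, the operator $q^{(ab+a+b)/2}E_{a,b}$ preserves $\cR_{\bK}$, also when $b = 0$. If $(a,b)$ is $n$ times a primitive vector, then $ab+a+b \equiv n \pmod 2$. Thus the half-integer powers of $q$ cancel in $E^x_{n\bv}E^y_{n\bw}$.

\subsection{Factorization of the partition function}

\begin{proposition}\label{prop:Factor}
The series $Z$ is obtained from
$$
    Z_0 := \prod_{v \text{ \rm trivalent}} \Pi(x^{v_2}, q^\rho)
$$
by applying finitely many annulus operators and then setting the inner alphabets to zero.
\end{proposition}

\begin{proof}
At a trivalent vertex $v$, abbreviate $x^{v_j}$ to $x^j$ and set
$$
    C_v := \sum_{\lambda^1,\lambda^2,\lambda^3} \theta_{\lambda^3}^{-1}\, \cW_{\lambda^1,\lambda^2,\lambda^3}\, s_{\lambda^1}(x^1) s_{\lambda^2}(x^2) s_{\lambda^3}(x^3).
$$
Sum over $\lambda^1$, $\lambda^3$, and then $\eta$ by \eqref{eqn:Cauchy}, and use the eigenvalues in Lemma \ref{lem:Operators}. This gives
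\begin{equation}\label{eqn:VertexFactor}
\begin{aligned}
    C_v &= \frac{1}{\Pi(x^1,x^3)} \sum_\lambda \frac{\Pi(x^1, q^{\lambda^t+\rho})}{\Pi(x^3, q^{\lambda+\rho})}\, s_\lambda(q^\rho) s_\lambda(x^2)\\
    &= \cA^{x^1,x^3}_{(1,0),(1,0)}\ \cA^{x^1,x^2}_{(1,0),(0,-1)}\ \cA^{x^3,x^2}_{(1,0),(0,1)}\ \Pi(x^2,q^\rho).
\end{aligned}
\end{equation}

We move the omitted factors $\theta_{\lambda^3}$ to the edges. Since $\theta_{\lambda^t} = \theta_\lambda^{-1}$, this only replaces each exponent $n^e$ in \eqref{eqn:Z} by another integer $r^e$. For a compact edge $e$, set
$$
    K_e := \sum_\lambda (-Q_e)^{|\lambda|} \theta_\lambda^{\,r^e} s_\lambda(x^e) s_{\lambda^t}(x^{-e}) = \cA^{x^e,x^{-e}}_{(1,r^e),(1,0)}(Q_e) \cdot 1.
$$
For $r^e = 0$ the equality is the second Cauchy identity. The general case follows by applying $\Theta^{r^e}$ in the alphabet $x^e$, by Lemma \ref{lem:Operators} and $\Theta \cdot 1 = 1$.

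By orthonormality of Schur functions, $Z$ is the Hall pairing of $\prod_e K_e$ with $\prod_v C_v$ in all inner alphabets. Pairing with $1$ sets an alphabet to zero. Taking adjoints in the inner alphabets therefore gives
$$
    Z = \Big( \prod_{e \neq e_1, \dots, e_s} \cA^{x^e,x^{-e}}_{(-1,r^e),(-1,0)}(Q_e)\ \prod_{i=1}^s \cA^{x^{e_i},x^{-e_i}}_{(-1,r^{e_i}),(1,0)}(Q_{e_i})\ \prod_v C_v \Big)\Big|_{\text{inner alphabets} = 0}.
$$
These operators have $\delta = 1$ and $\delta = 3$ respectively. Substituting \eqref{eqn:VertexFactor} completes the proof.
\end{proof}

\section{Integrality and finiteness}\label{sect:Main}
In this section, we deduce the main theorem from two lemmas on $\Log Z$ and then prove the lemmas.

\subsection{Statements}

\begin{theorem}\label{thm:Main}
For every effective class $(\beta,\vmu)$, the series $\sum_{g \ge 0} n^{X,L,\vf}_{g,\beta,\vmu}\, t^g$ belongs to $\bZ[t]$.
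\end{theorem}

Write
$$
    \Log Z = \sum_{\vd,\vmu} \Omega_{\vd,\vmu}(q)\, Q^{\vd} u_{\vmu}, \qquad \Omega_{\beta,\vmu} := \sum_{\pi(\vd) = \beta} \Omega_{\vd,\vmu}.
$$

\begin{lemma}\label{lem:Integral}
The expansion of $z_{\vmu}\Omega_{\vd,\vmu}$ at $q = \infty$ lies in $\bL := \bZ((q^{-1/2}))$.
\end{lemma}

\begin{lemma}\label{lem:Poles}
We have $t\,\Omega_{\vd,\vmu} \in \bQ[q^{\pm 1}]$.
\end{lemma}

These are proved in Sections \ref{sect:ProofIntegral} and \ref{sect:ProofPoles}.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Theorem \ref{thm:Vertex} and $\log Z = \Psi(\Log Z)$, the left-hand side of \eqref{eqn:LMOV} equals
$$
    (-\sqrt{-1})^{\ell(\vmu)}\, [\vmu] \sum_{k \mid \beta,\vmu} \frac{1}{k}\, \Omega_{\beta/k,\vmu/k}(q^k).
$$
Since $2\sin(kg_s/2) = -\sqrt{-1}\,[k]$ and $z_{\vmu} = k^{\ell(\vmu)} z_{\vmu/k}$, the right-hand side equals
$$
    (-\sqrt{-1})^{\ell(\vmu)}\, [\vmu] \sum_{k \mid \beta,\vmu} \frac{1}{k} \cdot \frac{(-1)^{\ell(\vmu)-1}}{z_{\vmu/k}} \sum_{g \ge 0} n^{X,L,\vf}_{g,\beta/k,\vmu/k}\, [k]^{2g-2}.
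$$
By induction on $\sum_i |\mu^i|$, we obtain the identity of series in $g_s$
\begin{equation}\label{eqn:BPS}
    \sum_{g \ge 0} n^{X,L,\vf}_{g,\beta,\vmu}\, t^g = (-1)^{\ell(\vmu)-1} z_{\vmu}\, t\, \Omega_{\beta,\vmu}.
\end{equation}
By the two lemmas, the right-hand side lies in $\bL \cap \bQ[q^{\pm 1}] = \bZ[q^{\pm 1}]$. The left-hand side is even in $g_s$, so this Laurent polynomial is invariant under $q \mapsto q^{-1}$. It is therefore a polynomial in $t = q - 2 + q^{-1}$ with integer coefficients. As $t = -g_s^2 + \cdots$, we may compare coefficients of $t^g$ in \eqref{eqn:BPS}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Integral}}\label{sect:ProofIntegral}
This is the usual product expansion argument. Fix $\vd$. For each $i$, take a finite set $y^i$ of at least $d_{e_i}$ variables and substitute $u_k(x^{-e_i}) = p_k(y^i)$. This loses no information about the coefficient of $Q^{\vd}$, which has degree $d_{e_i}$ in the $i$-th outer alphabet. The operation $\psi_k$ now raises $q^{1/2}$, the $Q_e$, and the $y^i_a$ to their $k$-th powers.

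Since $p_k(q^\rho) = 1/[k]$, the substitution replaces $x^{-e_i}$ by the alphabet $(y^i_a q^{1/2-j})_{a,j}$. Skew Schur functions are integer combinations of monomials, so \eqref{eqn:W} and \eqref{eqn:Z} show that $Z$ becomes an element of $\bL[[Q,y]]$ with constant term $1$.

For $c = \sum_r c_r q^{r/2} \in \bL$ and a monomial $M \neq 1$ in $Q$ and $y$, the series
$$
    \prod_r (1 - q^{r/2}M)^{-c_r} = 1 + cM + \cdots \in \bL[[M]]
$$
has plethystic logarithm $cM$. Dividing by such series, one degree at a time, writes $Z$ as a product of them. Hence $\Log Z \in \bL[[Q,y]]$. Its coefficient of $Q^{\vd}$ is symmetric in each $y^i$, so it equals $\sum_{\vnu} c_{\vd,\vnu} \prod_i s_{\nu^i}(y^i)$ with $c_{\vd,\vnu} \in \bL$. Expanding Schur functions in power sums gives
\begin{equation}\label{eqn:Character}
    z_{\vmu}\Omega_{\vd,\vmu} = \sum_{\vnu} c_{\vd,\vnu} \prod_{i=1}^s \chi_{\nu^i}(\mu^i),
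\end{equation}
where the characters $\chi_\nu$ of the symmetric groups take integer values. \qed

\subsection{Expansions at roots of unity}\label{sect:Roots}
Let $\zeta$ be a root of unity of exact order $m \ge 1$. We expand functions of $q$ in $\bC((h))$ by setting
$$
    q = \zeta \re^{h/m}.
$$
Put $\epsilon := (-1)^{m-1}$. We take $q^{1/2} = \xi \re^{h/2m}$, where $\xi^2 = \zeta$ and $\xi^m = \epsilon$. Both square roots of $\zeta$ qualify when $m$ is even, and exactly one does when $m$ is odd. Then
\begin{equation}\label{eqn:Bracket}
    [k] \text{ is a unit of } \bC[[h]] \text{ if } m \nmid k, \qquad\quad [mj] = \epsilon^j jh\,\big(1 + O(h^2)\big).
\end{equation}
A series is said to be $O(h^r)$ if it lies in $h^r\cR_{\bC[[h]]}$. An operator is $O(h^r)$ if it maps $\cR_{\bC[[h]]}$ into $h^r\cR_{\bC[[h]]}$.

\begin{definition}
A series $Y \in 1 + \cR_{\bK}^+$ is \emph{admissible} if there exists $\phi \in \cR_{\bQ}^+$ such that $\Log Y - \phi/t$ has coefficients in $\bQ[q^{\pm 1}]$.
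\end{definition}

\begin{lemma}\label{lem:Criterion}
A series $Y \in 1 + \cR_{\bK}^+$ is admissible if and only if there exists $\Phi \in \cR_{\bQ}^+$ such that, at every root of unity,
\begin{equation}\label{eqn:WKB}
    \log Y = \frac{\psi_m\Phi}{mh^2} + O(1).
\end{equation}
\end{lemma}

\begin{proof}
The map $\phi \mapsto \Phi := \sum_{j \ge 1} j^{-3}\psi_j\phi$ is a bijection of $\cR_{\bQ}^+$, for the same reason as $\Psi$. By \eqref{eqn:Bracket},
$$
    \Psi(\phi/t) = \sum_{k \ge 1} \frac{\psi_k\phi}{k[k]^2} = \sum_{j \ge 1} \frac{\psi_{mj}\phi}{mj^3h^2} + O(1) = \frac{\psi_m\Phi}{mh^2} + O(1).
$$
So \eqref{eqn:WKB} says that $\Psi(\Log Y - \phi/t) \in \cR_{\bK}^+$ has no pole at any root of unity, that is, it has coefficients in $\bQ[q^{\pm 1}]$. The lemma follows since $\Psi$ is a bijection of both $\cR^+_{\bK}$ and $\cR^+_{\bQ[q^{\pm 1}]}$.
\end{proof}

We now compute how $E_{a,b}$ acts on series of the shape \eqref{eqn:WKB}. Fix an alphabet and write $\partial_k = \partial/\partial u_k$. For $\Phi \in \cR_{\bQ}^+$, set
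$$
    U(z) := \sum_{j \ge 1} \Big( \frac{u_j}{j} z^j + j^2 (\partial_j\Phi) z^{-j} \Big),
$$
and for $(a,b) \neq (0,0)$ define the \emph{symbol}
$$
    \sigma_{a,b}(\Phi) := \begin{cases} (-1)^{a+b}\, b^{-1} \Coeff_{z^a} \exp\big(bU(z)\big) & \text{if } b \neq 0,\\ (-1)^a \Coeff_{z^a} U(z) & \text{if } b = 0. \end{cases}
$$
Each positive power $z^j$ is accompanied by $u_j$, so the sums are finite in each degree and $\sigma_{a,b}(\Phi) \in \cR_{\bQ}$. The symbol does not depend on a root of unity.

\begin{lemma}\label{lem:Frobenius}
Let $\Phi \in \cR_{\bQ}^+$ and $\bv \in \bZ^2 \setminus \{0\}$. At a root of unity of order $m$, with $S := \psi_m\Phi/(mh^2)$, we have
$$
    \re^{-S} E_{\bv}\, \re^{S} = \begin{cases} O(1) & \text{if } m \nmid \bv,\\ h^{-1}\, \psi_m\big(\sigma_{\bv/m}(\Phi)\big) + O(h) & \text{if } m \mid \bv, \end{cases}
$$
where series act as multiplication operators.
\end{lemma}

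\begin{proof}
Conjugation fixes $u_k$ and replaces $\partial_k$ by $D_k := \partial_k + (\partial_k S)$. The series $S$ involves only those $u_k$ with $m \mid k$, so
\begin{equation}\label{eqn:D}
    D_k = O(1) \ \text{ if } m \nmid k, \qquad\quad D_{mj} = \frac{\psi_m(\partial_j\Phi)}{mh^2} + O(1).
\end{equation}
Write $\bv = (a,b)$. If $b = 0$, the conjugated operator is $(-1)^k u_k/[k]$ or $(-1)^k k[k]D_k$, where $k = |a|$. The claim then follows from \eqref{eqn:Bracket}, \eqref{eqn:D}, and $(-1)^m\epsilon = -1$.

Let $b \neq 0$. By \eqref{eqn:Vu},
$$
    \re^{-S} V_b(z)\, \re^{S} = \exp\Big(\sum_{k \ge 1} J_k z^k\Big) \exp\Big(\sum_{k \ge 1} J_{-k} z^{-k}\Big), \qquad J_k := \frac{[bk]}{k[k]} u_k, \quad J_{-k} := [bk][k] D_k.
$$
All $J_{\pm k}$ are $O(1)$ by \eqref{eqn:Bracket} and \eqref{eqn:D}. This settles the case $m \nmid b$, in which $[b]$ is a unit.

Now let $b = mb'$, so that $\epsilon^b = 1$ and $[b] = \epsilon^{b'}b'h\,(1 + O(h^2))$. Then $J_{\pm k} = O(h)$ for $m \nmid k$, while
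\begin{equation}\label{eqn:J}
    J_{mj} = \epsilon^j b'\, \psi_m\Big(\frac{u_j}{j}\Big) + O(h^2), \qquad J_{-mj} = \epsilon^j b'\, \psi_m\big(j^2\partial_j\Phi\big) + O(h^2).
\end{equation}
The coefficient of $z^a$ is a rational linear combination of products $J_{k_1} \cdots J_{k_l}$ with $k_1 + \cdots + k_l = a$. If $m \nmid a$, each product has an index not divisible by $m$. It is then $O(h)$, which cancels the pole of $1/[b]$.

If $a = ma'$, each product has either no such index or at least two, and in the latter case it is $O(h^2)$. Modulo $O(h^2)$, only the leading terms in \eqref{eqn:J} remain, and these commute. Hence
$$
    \Coeff_{z^a}\ \re^{-S} V_b(z)\, \re^{S} = \epsilon^{a'}\, \psi_m\Big(\Coeff_{z^{a'}} \exp\big(b'U(z)\big)\Big) + O(h^2).
$$
Multiply by $(-1)^{a+b}/[b]$ and use $(-1)^{a+b}\epsilon^{a'+b'} = (-1)^{a'+b'}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Poles}}\label{sect:ProofPoles}

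\begin{proposition}\label{prop:Flow}
Annulus operators take admissible series to admissible series.
\end{proposition}

\begin{proof}
Let $H$ be as in Definition \ref{def:Annulus}. For $\Phi \in \cR_{\bQ}^+$, define
$$
    \cH(\Phi) := -\sum_{n \ge 1} \frac{M^n}{n}\, \sigma^x_{n\bv}(\Phi)\, \sigma^y_{n\bw}(\Phi).
$$
A term of the $n$-th summand that involves homogeneous parts of $\Phi$ of degrees $d_1, \dots, d_l$ has degree $n\delta + d_1 + \cdots + d_l$. So $\cH(\Phi) \in \cR_{\bQ}^+$, and its part of degree $d$ is a polynomial in the coefficients of $\Phi$ in degrees less than $d$.

Since $\bv$ and $\bw$ are primitive, the conditions $m \mid n\bv$ and $m \mid n\bw$ are both equivalent to $m \mid n$. Lemma \ref{lem:Frobenius} therefore gives, at every root of unity,
\begin{equation}\label{eqn:Hamiltonian}
    \re^{-S} H\, \re^{S} = \frac{\psi_m\cH(\Phi)}{mh^2} + O(1), \qquad \text{where } S = \frac{\psi_m\Phi}{mh^2}.
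\end{equation}

Now let $Y$ be admissible, and let $\Phi_0$ be the series given by Lemma \ref{lem:Criterion}. Integrating degree by degree, we solve the Hamilton-Jacobi equation
$$
    \frac{d\Phi_\tau}{d\tau} = \cH(\Phi_\tau)
$$
with initial value $\Phi_0$. The coefficients of $\Phi_\tau$ lie in $\bQ[\tau]$, where $\tau$ is a scalar parameter fixed by the $\psi_m$. No root of unity has been chosen in constructing $\Phi_\tau$.

Choose any root of unity, and put $S_\tau := \psi_m\Phi_\tau/(mh^2)$ and $R_\tau := \re^{-S_\tau}\re^{\tau H}Y$. Then
$$
    \frac{dR_\tau}{d\tau} = G_\tau R_\tau, \qquad G_\tau := \re^{-S_\tau} H\, \re^{S_\tau} - \frac{\psi_m\cH(\Phi_\tau)}{mh^2}.
$$
The operator $G_\tau$ strictly raises degrees. Its matrix entries in the monomial basis are polynomials in $\tau$. By \eqref{eqn:Hamiltonian} they have no pole in $h$ for any $\tau \in \bQ$, so they lie in $\bC[[h]][\tau]$. Moreover, $R_0 = O(1)$ by \eqref{eqn:WKB}. Induction on the degree in
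$$
    R_\tau = R_0 + \int_0^\tau G_{\tau'}R_{\tau'}\, d\tau'
$$
shows that $R_\tau$ has coefficients in $\bC[[h]][\tau]$ and constant term $1$. At $\tau = 1$ we obtain
$$
    \log(\re^H Y) = S_1 + \log R_1 = \frac{\psi_m\Phi_1}{mh^2} + O(1).
$$
This holds at every root of unity with the same $\Phi_1$. As $\re^H Y \in 1 + \cR_{\bK}^+$, Lemma \ref{lem:Criterion} shows that $\re^H Y$ is admissible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Poles}]
We have
$$
    \log \Pi(x,q^\rho) = \sum_{k \ge 1} \frac{u_k(x)}{k[k]^2} = \Psi\big(u_1(x)/t\big).
$$
Thus $\Log Z_0 = \sum_v u_1(x^{v_2})/t$, and $Z_0$ is admissible. Setting an alphabet to zero commutes with $\Log$, so it preserves admissibility. By Propositions \ref{prop:Factor} and \ref{prop:Flow}, $Z$ is admissible. In particular, $t \Log Z$ has coefficients in $\bQ[q^{\pm 1}]$.
\end{proof}

This completes the proof of Theorem \ref{thm:Main}.

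\begin{remark}
The argument also gives integrality in the representation basis of \cite{LMV00}. Sum \eqref{eqn:Character} over $\pi(\vd) = \beta$ and use orthogonality of characters. By \eqref{eqn:BPS}, the elements $t\sum_{\pi(\vd) = \beta} c_{\vd,\vnu}$ lie in $\bQ[t] \cap \bL = \bZ[t]$. Up to an overall sign, $(-1)^{\ell(\vmu)}$ is the sign character. So for fixed $g$ and $\beta$, the function $\vmu \mapsto n^{X,L,\vf}_{g,\beta,\vmu}$ is a virtual character of the product of symmetric groups $\prod_i S_{|\mu^i|}$.
\end{remark}

\section{Closed BPS invariants}\label{sect:Closed}
In this section, we record two known consequences for curves without boundary.

\subsection{Toric 3-folds}
The proofs of Lemmas \ref{lem:Integral} and \ref{lem:Poles} allow $\ell(\vmu) = 0$. In that case the formula of Theorem \ref{thm:Vertex} computes the closed Gromov-Witten invariants of $X$ in a class $\beta \neq 0$, and the Gopakumar-Vafa invariants are defined by $\Omega_{\beta,\emptyset} = \sum_{g \ge 0} n^X_{g,\beta}(-t)^{g-1}$. The last step in the proof of Theorem \ref{thm:Main} then recovers the integrality and finiteness of the $n^X_{g,\beta}$ proved in \cite{Peng07,Konishi06a,Konishi06b}.

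\subsection{Toric 4-folds}
Suppose that $s = 1$ and that the framed brane $(L,f)$ is still outer in a semi-projective toric Calabi-Yau partial compactification of $X$. Liu and Yu \cite{LY21} constructed a toric Calabi-Yau 4-fold $\tX$, an isomorphism $\iota: H_2(X,L;\bZ) \to H_2(\tX;\bZ)$, and a class $\tgamma \in H^4(\tX;\bZ)$ such that $N^{X,L,f}_{0,\beta,(d)} = N^{\tX}_{0,\iota(\beta)}(\tgamma)$ for every effective class $(\beta,(d))$. The leading term of \eqref{eqn:LMOV} and the Klemm-Pandharipande definition \cite{KP08} of the BPS invariants of $\tX$ read
$$
    N^{X,L,f}_{0,\beta,(d)} = -\sum_{k \mid \beta} \frac{n^{X,L,f}_{0,\beta/k,(d/k)}}{k^2}, \qquad N^{\tX}_{0,\iota(\beta)}(\tgamma) = \sum_{k \mid \beta} \frac{n^{\tX}_{0,\iota(\beta)/k}(\tgamma)}{k^2}.
$$
Comparing them by induction on $d$ and applying Theorem \ref{thm:Main}, we recover the remaining results of \cite{Yu23} in the same way as there.

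\begin{corollary}[{\cite[Theorem 1.2, Corollary 1.3]{Yu23}}]
For every effective class $(\beta,(d))$, we have $n^{\tX}_{0,\iota(\beta)}(\tgamma) = -n^{X,L,f}_{0,\beta,(d)} \in \bZ$.
\end{corollary}

\appendix

\section{Operator formulas}\label{appdx:Operators}
In this appendix, we prove Lemma \ref{lem:Operators} by a classical partial fraction computation (cf.\ \cite[Chapter VI]{Macdonald95}). Let $a \ge 0$ and $b \neq 0$, and use variables $x_1, \dots, x_N$ with $N \ge |\lambda| + a$. For $\alpha \in \bZ_{\ge 0}^N$, let $s_\alpha := \det(x_j^{\alpha_i+N-i})/\Delta$, where $\Delta := \prod_{i<j}(x_i - x_j)$. Let $1_i$ be the $i$-th unit vector. We claim that
\begin{equation}\label{eqn:Action}
    (-1)^{a+b} E_{a,b}\, s_\lambda = \delta_{a,0} \frac{q^{-bN}}{[b]} s_\lambda + \sum_{i=1}^N q^{b(\lambda_i - i + (a+1)/2)} s_{\lambda + a1_i}.
\end{equation}

Put $c = q^b$ and $z = c^{-1/2}w^{-1}$. Then $V_b(z)s_\lambda$ is the expansion at $w = \infty$ of the rational function
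$$
    F(w) = c^{-N} \prod_{j=1}^N \frac{cw - x_j}{w - x_j} \cdot s_\lambda\big|_{p_k \mapsto p_k + (c^k-1)w^k}.
$$
So $\Coeff_{z^a} V_b(z)s_\lambda$ is $c^{a/2}$ times the sum of the finite residues of $w^{a-1}F(w)\,dw$. The residue at $0$ is $\delta_{a,0}c^{-N}s_\lambda$. The residue at $x_j$ is $c^{-N}(c-1)\Delta^{-1}x_j^a\, T_j(\Delta s_\lambda)$, where $T_j$ replaces $x_j$ by $cx_j$. Expanding the determinant gives
$$
    \Delta^{-1} \sum_j x_j^a\, T_j(\Delta s_\lambda) = \sum_i c^{\lambda_i+N-i} s_{\lambda + a1_i}.
$$
Since $c - 1 = c^{1/2}[b]$, this proves \eqref{eqn:Action}. The last display with $c = 1$ also gives $p_a s_\lambda = \sum_i s_{\lambda + a1_i}$ for $a \ge 1$.

For $a = 0$, formula \eqref{eqn:Action} says that $(-1)^b E_{0,b}$ acts on $s_\lambda$ by
$$
    \frac{q^{-bN}}{[b]} + \sum_{i=1}^N q^{b(\lambda_i - i + 1/2)} = \frac{1}{[b]} + [b]\sum_{(i,j) \in \lambda} q^{b(j-i)}.
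$$
By \eqref{eqn:Content}, this is $p_n(q^{\lambda+\rho})$ for $b = n$ and $-p_n(q^{\lambda^t+\rho})$ for $b = -n$.

Finally, let $a = n \ge 1$. A non-zero $s_{\lambda + n1_i}$ equals $\pm s_\nu$ for a partition $\nu$ of $|\lambda| + n$ such that the numbers $\nu_j - j$ are a rearrangement of the $\lambda_j - j + n\delta_{ij}$. From $\kappa_\lambda = \sum_j \big((\lambda_j - j + \frac12)^2 - (j - \frac12)^2\big)$ we obtain
$$
    \theta_\nu/\theta_\lambda = (-1)^n q^{n(\lambda_i - i + (n+1)/2)}.
$$
Hence for $r \neq 0$, by \eqref{eqn:Action},
$$
    \Theta^r E_{n,0} \Theta^{-r} s_\lambda = (-1)^{n+rn} \sum_{i=1}^N q^{rn(\lambda_i - i + (n+1)/2)} s_{\lambda + n1_i} = E_{n,rn}\, s_\lambda.
$$
The case $r = 0$ is trivial. \qed

\end{document}
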